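\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\spl}{\operatorname{sp}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Relative Survivable Network Design in Polynomial Time:\\ Factor 2 with an Arbitrarily Small Loss in Fault-Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Relative Survivable Network Design (RSND) we want a cheap subgraph that keeps each demand pair $(s_i,t_i)$ connected after any set of fewer than $k_i$ edge faults that leaves the pair connected in the input graph. The best published algorithm for general demands has ratio $O(k^2\log^2 n\log\log n)$ and takes time $n^{O(k)}$, where $k=\max_i k_i$. One obstacle to polynomial time is that any finite ratio would solve Network Diversion: finding a smallest minimal $s$--$t$ cut through a prescribed edge.

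We show that an arbitrarily small slack removes this obstacle. For every fixed $\eps>0$ we give a randomized polynomial-time algorithm, for arbitrary weights and demands, whose output costs at most twice the optimum and meets the demands $\lceil(1-\eps)k_i\rceil$. The factor $2$ matches Jain's bound for the classical problem. We also give a deterministic polynomial-time approximation scheme for weighted Network Diversion in general undirected graphs.

Both results replace the condition that a cut has connected sides by the condition that it splits each set in a sequence of vertex separators. Since iterative rounding needs exact separation, we also show that every RSND instance is close to a \emph{smooth} one, and we give an exact separation oracle for smooth instances.
\end{abstract}

\section{Introduction}

Survivable Network Design (SND) asks for a cheapest subgraph in which each demand pair $(s_i,t_i)$ stays connected after fewer than $k_i$ edge faults. Jain's iterative rounding algorithm~\cite{Jain01} approximates it within a factor of $2$, in polynomial time, however large the demands are.

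SND has no solution once the input graph has a cut smaller than a demand. Dinitz, Koranteng and Kortsarz~\cite{DKK22} therefore proposed a \emph{relative} version, in which the subgraph only has to survive those faults that the input graph survives. The natural question is whether Jain's theorem extends to this version. Published constant factors cover uniform demands, demands of at most $3$, and a single demand of constant size~\cite{DKK22,DKKN23}. For general demands, the published running time is exponential in the largest demand~\cite{CJ23}.

\subsection{Our Results and Techniques}

\begin{definition}[\cite{DKK22}]
An instance of Relative Survivable Network Design (RSND) consists of a graph $G=(V,E)$, weights $w:E\to\mathbb R_{\ge0}$, and demands $(s_i,t_i,k_i)$. A set $H\subseteq E$ \emph{meets} the demand $(s,t,k)$ if, for every $F\subseteq E$ with $|F|<k$, the vertices $s$ and $t$ are connected in $H\setminus F$ whenever they are connected in $G\setminus F$. We write $\OPT$ for the least weight of a set that meets all demands.
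\end{definition}

Our main result extends Jain's theorem to all of RSND, up to an arbitrarily small fraction of the fault-tolerance.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a randomized polynomial-time algorithm which, given any RSND instance, with high probability returns a set $H$ with $w(H)\le 2\cdot\OPT$ that meets all the demands $(s_i,t_i,\lceil(1-\eps)k_i\rceil)$.
\end{theorem}

The degree of the polynomial depends only on $\eps$. Demands smaller than $1/\eps$ are met exactly.

\paragraph{Difficulties.} The first difficulty is that even recognizing a feasible solution contains the following problem.

\begin{definition}
In Network Diversion we are given an undirected graph with nonnegative edge weights, vertices $s,t$, and an edge $b$. The goal is to find a lightest inclusion-minimal $s$--$t$ cut that contains $b$.
\end{definition}

Give $b$ weight $1$ and all other edges weight $0$, and impose the demand $(s,t,k)$. Then $\OPT>0$ exactly when $b$ lies in a minimal $s$--$t$ cut with at most $k$ edges (Lemma~\ref{lem:feasible}). So Theorem~\ref{thm:main} with $\eps=0$, and with any finite ratio, would solve unweighted Network Diversion in randomized polynomial time. Whether that is possible is a long-standing question~\cite{CWN13,BDFS25}. We do not settle the case $\eps=0$.

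Second, the cut requirement function is not weakly supermodular~\cite{DKK22}, so Jain's analysis does not apply to it.

Third, approximating Network Diversion is not enough. Iterative rounding solves one LP for each edge it buys, and each solution must be feasible for the next LP. With an approximate separation oracle, the slack could be lost again in every iteration.

\paragraph{Our approaches.} For the first difficulty we give an approximation scheme. For the third, we use the slack only once, to move to a nearby instance that can be separated exactly. For the second, we split the LP into weakly supermodular pieces. This follows the plan that Kumar, Nan and Swamy~\cite{KNS25} used for a different relative model, but needs a different uncrossing argument.

\subsubsection{Network Diversion}

\begin{theorem}\label{thm:ptas}
Network Diversion has a deterministic polynomial-time approximation scheme.
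\end{theorem}

We are not aware of a published constant-factor approximation for general graphs. Our algorithm, given in Section~\ref{sec:layers}, resembles a label-correcting shortest-path algorithm. The minimal cuts found so far define a sequence of vertex separators, which we call \emph{layers}. Any cut that splits more layers than it has edges improves a label, whether or not its sides are connected. If the labels are far from optimal, then some such cut has many edge-disjoint paths crossing the layers on both of its sides. We find one by guessing a constant number of paths from precomputed maximum flows.

\subsubsection{Smooth Instances}

A \emph{bond} is an inclusion-minimal nonempty cut, and $V(B)$ is the set of endpoints of the edges of $B$.

\begin{definition}
A \emph{profile} is a root $s$ together with a function $r:V\to\mathbb Z_{\ge0}$ that is largest at $s$. It stands for the demands $(s,v,r(v))$ with $v\neq s$. For a bond $B$, let $r(B)$ be the largest $r(v)$ over the vertices $v$ that $B$ separates from $s$. The profile is \emph{$\eps$-smooth} if
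\[
r(v)\ \ge\ r(B)-(1-\eps)|B|-1\qquad\text{for every bond $B$ and every $v\in V(B)$.}
\]
An instance is $\eps$-smooth if its demands are given as a list of $\eps$-smooth profiles.
\end{definition}

For example, the uniform problem $k$-EFTS of~\cite{DKK22} is a single constant profile.

\begin{theorem}\label{thm:smooth}
For every fixed $\eps\in(0,1]$, RSND on $\eps$-smooth instances has a randomized polynomial-time $2$-approximation, with no loss in the demands.
\end{theorem}

The approximation scheme lets us replace each demand by a smooth profile, so Theorem~\ref{thm:smooth} implies Theorem~\ref{thm:main}. The rounding is in Section~\ref{sec:lp}. Most of the work is the separation oracle in Section~\ref{sec:oracle}. Smoothness forces both sides of a most violated bond to expand. This lets us find one vertex of each side in every layer, using random choices whose success probability is constant per scale. There are logarithmically many scales, so the overall success probability is inverse polynomial.

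\subsection{Related Work}

RSND was introduced in~\cite{DKK22}, with a $2$-approximation for $k$-EFTS and a $27/4$-approximation for one demand of value $3$. Dinitz, Koranteng, Kortsarz and Nutov~\cite{DKKN23} obtained ratio $2$ when all demands are at most $3$, and ratio $2^{O(k^2)}$ for one demand. Chekuri and Jain~\cite{CJ23} obtained ratio $O(k^2\log^2n\log\log n)$ in time $n^{O(k)}$.

The work closest to Section~\ref{sec:lp} is~\cite{KNS25}. It gives a $2$-approximation for \emph{cut-relative} SND, which constrains all cuts rather than only bonds and is not equivalent to RSND. It also shows that RSND is APX-hard with a single demand. We take the idea of decomposing along deficient cuts from~\cite{KNS25}. From~\cite{DKK22} we take forced edges and the observation that Jain's proof only uncrosses tight sets.

Network Diversion is NP-hard in directed graphs and polynomial in undirected planar graphs; see~\cite{CWN13,BDFS25}. For its three-terminal special case, Duan~\cite{Duan26} gave an $O(\sqrt n)$-approximation. Our oracle uses two standard tools: region growing~\cite{LR99}, and the ellipsoid method as a way of computing a distribution~\cite{GLS88,CV02}.

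\section{Layers and Network Diversion}\label{sec:layers}

Proofs omitted from this section are in Appendix~\ref{app:layers}.

\subsection{Basics}

We assume that $G$ is connected, allow parallel edges, and write $m=|E|$. Let $\delta(S)$ be the set of edges leaving $S$, let $d(S)=|\delta(S)|$, and let $e(S,T)$ be the number of edges between disjoint sets $S$ and $T$. A cut $\delta(S)$ is a bond exactly when both of its \emph{sides}, $S$ and $V\setminus S$, are nonempty and connected. A cut \emph{splits} a vertex set if both sides meet that set. Every cut is a disjoint union of bonds, and any set split by the cut is split by one of these bonds.

\begin{lemma}\label{lem:feasible}
$H$ meets $(s,t,k)$ if and only if $|B\cap H|\ge k$ for every bond $B\not\subseteq H$ that separates $s$ from $t$.
\end{lemma}
\begin{proof}
If $B$ is a counterexample, then the faults $B\cap H$ disconnect $s$ from $t$ in $H$ but not in $G$. Conversely, suppose that $F$ does this and $|F|<k$. Then $F\cup(E\setminus H)$ contains a bond $B$ separating $s$ from $t$. We have $B\not\subseteq F$, hence $B\not\subseteq H$, and $B\cap H\subseteq F$.
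\end{proof}

The next lemma is a variant of the classical fact that lying in a common bond is a transitive relation on edges.

\begin{lemma}\label{lem:glue}
Let $B_1$ be a bond separating $s$ from $t$, and let $B_2$ be a bond separating $u$ from $v$. If $B_2$ splits $V(B_1)\cup\{s,t\}$, then in polynomial time we can find a bond in $B_1\cup B_2$ that separates both pairs.
\end{lemma}

\subsection{Tables and Layers}

\begin{definition}
A \emph{layered graph} is a connected graph with vertex sets $U_1\subseteq\dots\subseteq U_L$ and $K_1\supseteq\dots\supseteq K_L$, such that every edge with exactly one end in $K_j$ has that end in $U_j$. Its \emph{layers} are the sets $X_j=U_j\cap K_j$, and its \emph{size} is $L$ plus its number of edges. Let $\spl(S)$ be the number of indices $j$ such that $\delta(S)$ splits $X_j$. We call $S$ a \emph{shortcut} if $\spl(S)>d(S)$.
\end{definition}

Layers may overlap. We use the following consequence of the definition throughout:
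\begin{equation}\label{eq:cross}
\text{if $j\le j'$, a connected set meeting $U_j\cup(V\setminus K_j)$ and $K_{j'}$ meets all of $X_j,\dots,X_{j'}$.}
\end{equation}
In particular, the layers met by a connected set form an interval.

Our layers arise as follows. Fix a root $s$, an integer cap $\Lambda$, and labels $a:V\to\mathbb Z_{\ge0}\cup\{\infty\}$ with $a(s)=0$. For a bond $B$, let $a(B)$ be the least label of a vertex that $B$ separates from $s$. Thus $a(B)\le j$ exactly when $B$ splits $\{v:a(v)\le j\}$. The \emph{value} of $B$ is $a(B)+|B|$.

A \emph{table} is a family of bonds of value less than $\Lambda$. Let $\sep(u,v)$ be the least value of a member that separates $u$ from $v$, or $\Lambda$ if there is none. An \emph{improvement} is a bond whose insertion lowers some $\sep(u,v)$. There can be at most $|V|^2\Lambda$ successive improvements. For a \emph{target} vertex $u$ and $0\le j<\Lambda$, put
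\[
U_j=\{v:a(v)\le j\}\ \cup\bigcup_{\text{members $B$ of value}\,\le j}V(B),\qquad K_j=\{v:\sep(u,v)>j\}.
\]
An edge leaving $K_j$ belongs to a member of value at most $j$, so this is a layered graph.

\begin{lemma}\label{lem:improve}
Given a shortcut for some target, we can find an improvement in polynomial time.
\end{lemma}
\begin{proof}
Decompose the cut into bonds. One of them, $B$, splits more than $|B|$ layers, so it splits $X_j$ and $X_{j'}$ for some $j'\ge j+|B|$. It therefore separates two vertices $v,v'\in K_{j'}$, and these have $\sep(v,v')>j'$. It also separates $s$ from some $x\in U_j$.

If $a(x)\le j$, then $B$ has value at most $j'$ and is an improvement. Otherwise $x\in V(B_1)$ for a member $B_1$ of value at most $j$. This member separates $s$ from a vertex $t$ with $a(t)=a(B_1)$. Lemma~\ref{lem:glue} gives a bond that separates $v$ from $v'$ and has value at most $a(t)+|B_1|+|B|\le j'$.
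\end{proof}

\subsection{The Approximation Scheme}

\begin{lemma}[Ratio Lemma]\label{lem:ratio}
Let $0<\eps\le1/4$, and let $\rho$ be the maximum of $\spl(S)/d(S)$ in a layered graph of size $N$. In time $N^{O(1/\eps^2)}$ we can find a set whose ratio is at least $(1-3\eps)\rho$.
\end{lemma}

\begin{lemma}\label{lem:levels}
Given $s,t$ and $\eps\in(0,1]$, in time $m^{O(1/\eps^2)}$ we can compute a family of bonds separating $s$ from $t$ with the following property. Put $\ell(s)=\ell(t)=0$. For other $v$, let $\ell(v)$ be the least size of a member $B'$ with $v\in V(B')$, or $\infty$ if there is none. If a bond $B$ separates $s$ from $x$ and $\ell(x)<\infty$, then every edge of $B$ lies in a member of size at most $\ell(x)+(1+\eps/2)|B|$.
\end{lemma}
\begin{proof}
Give $s$ and $t$ label $0$ and all other vertices label $\infty$, and set $\Lambda=3m+1$. Start with the empty table. Apply Lemma~\ref{lem:ratio} with parameter $\eps/9$ to every target, and improve the table whenever this yields a shortcut. When the process stops, $\spl(S)\le(1+\eps/2)d(S)$ for every target and every $S$.

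Now let $uv\in B$ and use the target $u$. By~\eqref{eq:cross}, $B$ splits every $X_j$ with $\ell(x)\le j<\sep(u,v)$. Hence $\sep(u,v)\le\ell(x)+(1+\eps/2)|B|<\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
For unit weights, apply Lemma~\ref{lem:levels} with $x=t$ and $B$ an optimal solution. In general, guess the largest weight $W$ in an optimal solution and contract all heavier edges. If $W=0$, any remaining solution is optimal. Otherwise replace each edge $e$ by $\lfloor 4m\,w(e)/(\eps W)\rfloor+1$ parallel edges. The resulting ratio is at most $(1+\eps/2)(1+\eps/4)\le1+\eps$.
\end{proof}

\subsection{Reduction to Smooth Instances}

\begin{lemma}\label{lem:smoothing}
For fixed $\eps\in(0,1]$ and any demand $(s,t,k)$, we can compute in polynomial time an $(\eps/2)$-smooth profile $(s,r)$ with $r(t)=\lceil(1-\eps)k\rceil$, such that every $H$ meeting $(s,t,k)$ meets all demands of the profile.
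\end{lemma}
\begin{proof}
Take $\ell$ from Lemma~\ref{lem:levels} and let $r(v)=\max\{0,\lceil(1-\eps)(k-\ell(v))\rceil\}$. Let $B$ be a bond with $r(B)>0$, and let $x$ be a vertex attaining $r(B)$. Every $v\in V(B)$ has $\ell(v)\le\ell(x)+(1+\eps/2)|B|$. Smoothness follows, because $(1-\eps)(1+\eps/2)\le1-\eps/2$.

Suppose that $H$ meets $(s,t,k)$ and $b\in B\setminus H$. If $x=t$, then $|B\cap H|\ge k$. Otherwise $x\in V(B_1)$ for a member $B_1$ of size $\ell(x)$. By Lemma~\ref{lem:glue}, $B_1\cup B$ contains a bond through $b$ that separates $s$ from $t$. Lemma~\ref{lem:feasible} then gives $|B\cap H|\ge k-\ell(x)\ge r(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace every demand by its profile from Lemma~\ref{lem:smoothing}. This does not increase the optimum, and any solution of the new instance meets the demands $\lceil(1-\eps)k_i\rceil$. Apply Theorem~\ref{thm:smooth}.
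\end{proof}

\section{LP Relaxation and Rounding}\label{sec:lp}

Proofs omitted from this section are in Appendix~\ref{app:lp}.

\subsection{LP Relaxation}

In this section $r(B)$ denotes the largest demand separated by the bond $B$. An edge is \emph{forced} if it lies in a bond with $|B|\le r(B)$, and \emph{optional} otherwise. By Lemma~\ref{lem:feasible}, the feasible solutions are exactly the integral points of
\begin{equation}\label{LP}\tag{LP}
\begin{array}{ll}
x(B)\ge r(B)&\text{for every bond $B$ containing an optional edge,}\\
x_e=1&\text{for every forced edge $e$,}\\
0\le x_e\le1&\text{for every edge $e$.}
\end{array}
\end{equation}
Smoothness is needed only for the following theorem, which we prove in Section~\ref{sec:oracle}.

\begin{theorem}[Separation]\label{thm:oracle}
Fix $\eps\in(0,1]$. Suppose we are given an $\eps$-smooth instance and a vector $x\in[0,1]^E$ whose entries are multiples of $1/M$. In randomized time polynomial in the input size and $M$, we can with high probability find a bond $B$ with $x(B)<\min\{r(B),|B|\}$, if one exists.
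\end{theorem}

\subsection{Decomposition}

Intersecting the sides of two bonds can disconnect them, so ordinary uncrossing fails. We instead uncross only on a given vertex set $R$, and keep a path from each terminal to $R$. Call $S\subseteq V$ \emph{rooted} for a pair of terminals if each of $S$ and $V\setminus S$ contains one of the terminals together with a path from it to $R$. The \emph{corners} of two sets $A,A'$ are, in cyclic order, $A\cap A'$, $A\setminus A'$, $V\setminus(A\cup A')$ and $A'\setminus A$.

\begin{lemma}[Corner Lemma]\label{lem:corner}
Let $A$ and $A'$ be rooted for the pairs $P$ and $P'$ respectively, and suppose that $R$ meets all four corners. Then there are two or four sets $S_i$ with these properties.
\begin{enumerate}
\item Half of them are rooted for $P$, and the other half for $P'$.
\item On $R$ they coincide with two opposite corners, or with the four corners.
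\item For all $x\ge0$, the average of the $x(\delta(S_i))$ is at most $\frac12\bigl(x(\delta(A))+x(\delta(A'))\bigr)$.
\item If $\delta(A)$ and $\delta(A')$ are bonds, then every $V\setminus S_i$ is connected.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:twoedges}
Let $B$ and $B'$ be bonds separating the pairs $P$ and $P'$. Suppose that $e_1,e_2\in B$ lie inside opposite sides of $B'$. Then $B\cup B'$ contains two or four bonds, half separating $P$ and half separating $P'$, each containing exactly one of $e_1,e_2$. For all $x\ge0$, their average $x$-weight is at most $\frac12(x(B)+x(B'))$.
\end{lemma}
\begin{proof}
Let $R$ consist of the four ends of $e_1$ and $e_2$. Each corner contains one of them. Apply Lemma~\ref{lem:corner} and replace each $S_i$ by its component that meets $R$. Property 3 implies that the new cuts lie in $B\cup B'$, and property 4 implies that they are bonds.
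\end{proof}

A function $f:2^R\to\mathbb Z\cup\{-\infty\}$ is \emph{weakly supermodular} if $f(\emptyset)=f(R)=0$ and, for all $Y,Y'$,
\[
f(Y)+f(Y')\le\max\{f(Y\cap Y')+f(Y\cup Y'),\ f(Y\setminus Y')+f(Y'\setminus Y)\}.
\]
Subtracting the cut function of a graph preserves this property. Jain~\cite{Jain01} proved that, for such an $f$, every nonzero vertex of $\{x:0\le x\le1,\ x(\delta(Y))\ge f(Y)\text{ for all }Y\}$ has a coordinate of at least $1/2$. His proof applies the inequality only to two tight sets, so the value $-\infty$ is harmless.

Call a bond \emph{deficient} if $|B|<r(B)$. Put two vertices in the same \emph{class} if no deficient bond separates them. Every optional edge lies inside a class. Let $J_R$ be the set of optional edges inside the class $R$.

\begin{lemma}[Structure Lemma]\label{lem:structure}
There is a weakly supermodular function $f_R$ on each class $R$ with the following property. A vector $x\in[0,1]^E$ that equals $1$ on the forced edges satisfies~\eqref{LP} if and only if $x(\delta(Y)\cap J_R)\ge f_R(Y)$ for all classes $R$ and all $Y\subseteq R$.
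\end{lemma}

The algorithm never computes the classes or the functions $f_R$.

\subsection{Algorithm and Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
With $M=1$, Theorem~\ref{thm:oracle} tests whether an edge set is feasible. An edge $e$ is forced exactly when $E\setminus\{e\}$ is infeasible, so we can compute the forced edges. If they are feasible, we return them. Otherwise we guess the heaviest optional edge $e^*$ of an optimal solution, and fix $x_e=0$ on all heavier optional edges. Let $F$ consist of $e^*$ and the forced edges. Call an edge \emph{free} if it is neither in $F$ nor fixed to $0$. Let $\mathrm{LP}(F)$ be the least value of $\sum_{e\notin F}w(e)x_e$ over~\eqref{LP} with these zeros and with $x=1$ on $F$.

We can estimate $\mathrm{LP}(F)$ from above within $\xi=w(e^*)/(2m)$. For each budget that is a multiple of $\xi/2$, up to $m\,w(e^*)$, run the ellipsoid method. Round each query point that respects the bounds and the budget up to multiples of $1/(4m^2)$, and apply Theorem~\ref{thm:oracle}. A bond violated by the rounded point is also violated by the query point. If there is none, the rounded point is feasible and exceeds the budget by at most $\xi/2$, and we stop this run.

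While $F$ is infeasible, add the free edge $e$ that minimizes the estimate of $w(e)+2\,\mathrm{LP}(F\cup\{e\})$. By Lemma~\ref{lem:structure}, the LP is a product of polytopes to which Jain's theorem applies. So some optimal solution has $x_e\ge1/2$ on a free edge, and for that edge $w(e)+2\,\mathrm{LP}(F\cup\{e\})\le2\,\mathrm{LP}(F)$. Hence $w(F)+2\,\mathrm{LP}(F)$ grows by at most $2\xi$ in each of at most $m$ steps. Initially it is at most $2\OPT-w(F)\le2\OPT-w(e^*)$. The final set therefore has weight at most $2\OPT$.
\end{proof}

\section{Separation for Smooth Instances}\label{sec:oracle}

Proofs omitted from this section are in Appendix~\ref{app:oracle}. The Ratio Lemma finds a shortcut only if one exists that wins by a constant factor. We now need one that wins by a single layer.

\begin{theorem}\label{thm:search}
Fix an integer $\kappa\ge1$. Consider a layered graph of size $N$ with $k+1$ layers, in which $\spl(S)\le2d(S)$ for all $S$. Suppose that some cut $C$ has $k$ edges, splits every layer, and satisfies
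\begin{equation}\label{eq:expand}
d(R)\le\kappa\cdot e(R,A\setminus R)\qquad\text{for each side $A$ of $C$ and each $R\subseteq A\setminus K_k$.}
\end{equation}
Then a randomized polynomial-time algorithm finds a shortcut with probability $N^{-O(1)}$.
\end{theorem}

Throughout the section, hidden constants may depend on $\kappa$.

\subsection{From Violated Bonds to Shortcuts}

We first derive Theorem~\ref{thm:oracle} from Theorem~\ref{thm:search}. We treat each profile $(s,r)$ separately. Truncating $r$ at $m$ preserves both smoothness and $\min\{r(B),|B|\}$, so assume $r\le m$.

Call an edge \emph{light} if $x_e<1$. Let $M'=(m+1)M$, and give each edge $e$ multiplicity $z_e=\max\{1,M'x_e\}$. Use the labels $a(v)=M'(r(s)-r(v))$ and the cap $\Lambda=M'r(s)$. Then $x(B)<r(B)$ exactly when $B$ has value less than $\Lambda$. So we are looking for a bond of value less than $\Lambda$ that contains a light edge.

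Start with the empty table. For each light edge $uv$ and all $0\le j<\lambda<\Lambda$, do the following.
\begin{enumerate}
\item Take the layers $X_j,\dots,X_\lambda$ for the target $u$, and let $K=K_{\lambda-1}$.
\item Let $z'_e=z_e$ for edges inside $K$, and $z'_e=M'$ for all other edges.
\item With multiplicities $z'$, run the Ratio Lemma with parameter $1/6$. If this gives no shortcut, then $\spl(S)\le2d(S)$ for all $S$. In that case run the algorithm of Theorem~\ref{thm:search} polynomially many times.
\end{enumerate}
Since $z\le z'$, a shortcut for $z'$ is a shortcut for $z$, and it gives an improvement. If the improvement contains a light edge, we return it. Otherwise we insert it and repeat. If no shortcut is found, we report that no violated bond exists.

For correctness, let $C$ have the least value $\lambda$ among bonds containing a light edge, and suppose $\lambda<\Lambda$. Consider the iteration with a light edge $uv\in C$, with $j=a(C)$, and with this $\lambda$. No member contains a light edge, so $u,v\in K_\lambda$. By~\eqref{eq:cross}, $C$ splits all $z(C)+1$ layers.

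Suppose that a light edge $e'\in C$ were not inside $K$. Then some member of value less than $\lambda$ would have $e'$ and $uv$ on opposite sides. Apply Lemma~\ref{lem:twoedges} to $C$ and this member, with the pairs that attain their labels. We get bonds that contain light edges and have average value less than $\lambda$, a contradiction. Hence $z'=z$ on $C$.

The last hypothesis of Theorem~\ref{thm:search} is where smoothness is used.

\begin{lemma}\label{lem:expand}
With multiplicities $z'$, we have $d(R)\le(4/\eps)\cdot e(R,A\setminus R)$ for each side $A$ of $C$ and each $R\subseteq A\setminus K$.
\end{lemma}

So while a violated bond exists, we find a shortcut with high probability. There are only polynomially many improvements, and Theorem~\ref{thm:oracle} follows.

\subsection{Pins}

We turn to Theorem~\ref{thm:search}. For each side of $C$ and each layer, the algorithm tries to choose a vertex of that layer on that side. We call the chosen vertex a \emph{pin}, and it is \emph{correct} if it lies on its intended side. One vertex may serve as the pin of several layers. To \emph{pin a set} $Y$ for a side means to choose a pin from $Y$ in every layer that $Y$ meets and that has no pin for this side yet.

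A layer is \emph{complete} if it has both pins. Layer $k+1$ will be complete from the start. Let $\Delta$ be the number of incomplete layers, and let the \emph{frontier} $\sigma$ be the largest incomplete index. Thus $\Delta\le\sigma\le k$.

Fix a side $A$. We try to route $k+1-\Delta$ edge-disjoint paths from the $A$-pins of the complete layers to the opposite pins of these layers, using each pin once. The ends of a path need not belong to the same layer. If this fails, the max-flow min-cut theorem gives a set $S$ that separates the two pins of more than $d(S)$ layers. This is a shortcut, and we are done. In particular, we are done once all layers have correct pins, since $|C|=k$.

Otherwise we call these paths the \emph{flow}. Its residual network has two unit arcs for each unused edge, and one backward arc of capacity $2$ for each used edge. The residual capacity leaving a set $R$ is $d(R)$ minus the net flow out of $R$. So if all pins are correct,
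\begin{equation}\label{eq:residual}
\text{the residual capacity leaving $A$ is }k-(k+1-\Delta)<\Delta .
\end{equation}
Thus residual paths rarely leave $A$ when few layers are incomplete. Since~\eqref{eq:residual} is useful only late in the process, some steps are prepared in advance and carried out later.

\begin{definition}
A \emph{$(\tau,\omega)$-connector} for $A$ with success probability $\gamma$ is a randomized polynomial-time procedure with the following guarantee. Given correct pins with frontier $\sigma\in[\tau,\omega]$, and their flow, it returns with probability at least $\gamma$ a connected subset of $A$ that meets the layers $\tau,\dots,\sigma$.
\end{definition}

Let $\kappa'=3\kappa$ and $\eta=1/(10^4\kappa'^2)$. We have two sampling steps.

\begin{lemma}[Advancing]\label{lem:advance}
Let $W\le\tau\le k$, let $I\subseteq[W,\tau]$ be a set of indices, and let $l\ge1$ be an integer. Suppose that $A$ has $\alpha$ correct pins in the first $W$ layers, and that $\tau\le\omega\le2^{7l}\alpha$. In polynomial time we can construct three procedures such that, for some $\gamma=2^{-O(l)}$, at least one of the following holds.
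\begin{enumerate}
\item With probability at least $\gamma$, the first returns a connected subset of $A$ meeting at least $|I|/(100\kappa'l)$ of the layers in $I$.
\item The second or the third is a $(\tau,\omega)$-connector for $A$ with success probability $\gamma$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Closing]\label{lem:close}
Suppose that all pins are correct, the flow exists, and $\Delta\le8\eta\sigma$. In polynomial time we can sample a connected set that meets $K_\sigma$, contains an $A$-pin of a layer below $\sigma$, and lies in $A$ with probability $\Omega(1)$.
\end{lemma}

Both lemmas are proved by solving a zero-sum game against a fractional version of $A$.

\subsection{Algorithm and Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Choose a constant $l_0$ such that $2^{l_0}\ge8/\eta$, and $2^{l/2}\ge200\kappa'l$ for all $l\ge l_0$. Guess both pins of layer $k+1$ and of the first $1/\eta$ layers. These guesses are correct with probability $N^{-O(1)}$. We then make two passes, which we describe assuming that all random choices so far have succeeded. The algorithm gives up if a step cannot be carried out.

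\paragraph{First pass.} This is done separately for each side. The state is a pair $(W,l)$, initially $(1/\eta,l_0)$, where $l/l_0$ is a power of two. We maintain two invariants.
\begin{itemize}
\item[(I1)] The side has at least $2^{-l}W$ pins in the first $W$ layers.
\item[(I2)] If $l>l_0$, we have stored a $(\tau,\omega)$-connector with $\tau\le W$ and $\omega\ge2^{2l}W/\eta$.
\end{itemize}
While $W<k$ we perform a \emph{round} on the layers $(W,\tau]$. The round is \emph{short} if $l=l_0$, and then $\tau=\min\{k,W+\lfloor\eta W\rfloor\}$. Otherwise it is \emph{long}, and $\tau=\min\{k,2^lW\}$. Let $\omega=2^{4l}\tau/\eta$. By (I1), the hypothesis $\omega\le2^{7l}\alpha$ of Lemma~\ref{lem:advance} holds. To \emph{advance}, we apply that lemma and choose one of its three procedures at random. If it is the first, we run it and pin the result. Otherwise we store it as a connector.
\begin{itemize}
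\item In a short round, we advance repeatedly, with $I$ the unpinned layers of $(W,\tau]$. We stop when a connector is stored or $|I|\le\eta(\tau-W)$. This takes $O(1)$ advances.
\item In a long round, we advance once, with $I=(W,\tau]$.
\end{itemize}
If the round stored a connector, the next state is $(\tau,2l)$. Otherwise it is $(\tau,\max\{l_0,l/2\})$.

We check the invariants when $\tau<k$. If a connector was stored, (I1) follows from $\tau\le2^lW$, and (I2) from the choice of $\omega$. After any other short round there are at least $(1-\eta)\lfloor\eta W\rfloor\ge\eta\tau/8\ge2^{-l_0}\tau$ pins in the first $\tau$ layers. After any other long round there are at least $\tau/(200\kappa'l)\ge2^{-l/2}\tau$. In that case the old connector still satisfies (I2), because $2^{2l}W=2^l\tau$.

Every round but the last multiplies $W$ by $2^{\Omega(l)}$, and $l$ at most doubles between rounds. So the values of $l$ sum to $O(\log k)$. In particular we pin $O(\log k)$ connected sets, and the unpinned layers of each side form $O(\log k)$ intervals.

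\paragraph{Second pass.} Repeat the following until a shortcut is found. Compute the flow. If either side has an unused connector with $\tau\le\sigma\le\omega$, run it and pin the result. Otherwise take a side with no pin in layer $\sigma$, apply Lemma~\ref{lem:close}, and pin the result. By~\eqref{eq:cross}, this removes the highest unpinned interval of that side. Neither kind of step creates a new interval, so Lemma~\ref{lem:close} is used $O(\log k)$ times.

We must show that $\Delta\le8\eta\sigma$ when no connector applies. Fix a side, and let $j\in(\eta\sigma,\sigma]$ be unpinned for it. This side has no stored connector with $\tau\le j$ and $\omega\ge\sigma$. Indeed, an unused one would apply now, and a used one would have pinned $j$.

If $j$ belonged to a long round, then (I2) would give such a connector, since $2^{2l}W/\eta\ge j/\eta>\sigma$. So $j$ belongs to a short round. If that round stored a connector, then its $\omega$ is at least $j/\eta>\sigma$, and so no later round has an unpinned layer. Thus at most one of these short rounds stored a connector, and it has at most $\eta\sigma$ layers. The others lie within $[1,2\sigma]$, and at most an $\eta$ fraction of each is unpinned. Counting the first $\eta\sigma$ layers as well, the side has at most $4\eta\sigma$ unpinned layers. Hence $\Delta\le8\eta\sigma$.

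\paragraph{Success probability.} Each advance, together with the later use of its connector if it stores one, succeeds with conditional probability $2^{-O(l)}$. Each use of Lemma~\ref{lem:close} succeeds with constant probability. The product of all these probabilities is $N^{-O(1)}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDFS25} M.~Bentert, P.~G.~Drange, F.~V.~Fomin and S.~Simonnes. Planar Network Diversion. In \emph{SEA}, 2025. arXiv:2502.16714.
\bibitem{CV02} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures \& Algorithms}, 20(3):343--352, 2002.
\bibitem{CJ23} C.~Chekuri and R.~Jain. Approximation algorithms for network design in non-uniform fault models. In \emph{ICALP}, 2023.
\bibitem{CWN13} C.~A.~Cullenbine, R.~K.~Wood and A.~M.~Newman. Theoretical and computational advances for network diversion. \emph{Networks}, 62(3):225--242, 2013.
\bibitem{DKK22} M.~Dinitz, A.~Koranteng and G.~Kortsarz. Relative Survivable Network Design. In \emph{APPROX}, 2022. arXiv:2206.12245.
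\bibitem{DKKN23} M.~Dinitz, A.~Koranteng, G.~Kortsarz and Z.~Nutov. Improved approximations for Relative Survivable Network Design. In \emph{WAOA}, 2023. arXiv:2304.06656.
\bibitem{Duan26} Q.~Duan. A polynomial-time $O(\sqrt n)$-approximation for undirected three-terminal reachability-preserving minimum edge cut. arXiv:2606.11483, 2026.
\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{Jain01} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 21(1):39--60, 2001.
\bibitem{KNS25} N.~Kumar, J.~J.~Nan and C.~Swamy. Tight guarantees for cut-relative survivable network design via a decomposition technique. In \emph{ESA}, 2025. arXiv:2507.04473.
\bibitem{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J.~ACM}, 46(6):787--832, 1999.
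\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:layers}}\label{app:layers}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
We may assume that $B_2$ does not separate $s$ from $t$. Contract all edges outside $B_1\cup B_2$ to get a graph $\Gamma$.

Suppose that $\Gamma$ has a cut vertex. A bond lies within one block, so the blocks are $B_1$ and $B_2$. Then $\Gamma$ has three vertices $Z_1,Z,Z_2$, with $B_i=\delta(Z_i)$. The set $Z_2$ avoids $V(B_1)$. It also avoids $s$ and $t$, since one of them is in $Z_1$ and $B_2$ does not separate them. This contradicts the hypothesis.

So by Menger's theorem $\Gamma$ has two vertex-disjoint paths, possibly trivial, from the images of $s,t$ to the images of $u,v$. Any bond with these two paths on opposite sides will do.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
For $j\le j'$, let the \emph{slab} $E_{j,j'}$ consist of the edges inside $K_j$ but not inside $K_{j'}$. Let $Z=X_j\cap X_{j'}$. Compute a maximum family of edge-disjoint paths from $X_j$ to $X_{j'}$ that use only slab edges and avoid $Z$. The \emph{pieces} of $[j,j']$ are these paths and the single vertices of $Z$. Each piece meets the layers $j,\dots,j'$.

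The algorithm tries all choices of at most $2/\eps^2+1$ intervals, with a red piece and a blue piece for each. When the red and blue pieces are disjoint, it computes a minimum cut between them. It returns the cut with the best ratio.

For the analysis assume $\rho>0$. The ratio $\rho$ is attained by a bond $C$. Its layers form an interval, which we renumber as $1,\dots,\lambda$, so $\lambda=\rho|C|$.

\emph{Tails.} A \emph{tail} is a triple $(A,R,\tau)$, where $A$ is a side of $C$, $R\subseteq A$ and $1\le\tau\le\lambda$, such that $A\setminus R$ avoids $K_\tau$ and meets each of $X_1,\dots,X_{\tau-1}$. Write $\nu=e(R,A\setminus R)$. Then $d(A\setminus R)=|C|-d(R)+2\nu$. Also $\spl(A\setminus R)\ge\tau-1$ and $\spl(R)\ge\lambda-\tau+1$. By the maximality of $\rho$,
\begin{equation}\label{eq:tail}
\rho\,(d(R)-2\nu)\ \le\ \lambda-\tau+1\ \le\ \rho\,d(R).
\end{equation}
Call the tail \emph{thin} if $\nu\le\eps\,d(R)$. The tail $(A,A,1)$ is thin. Fix a thin tail $(A,R,\tau)$ with $\tau$ as large as possible. Let $h=\lambda-\tau+1$, so that $h\ge(1-2\eps)\rho\,d(R)$. Let $\tau'=\lambda+1-\lceil\eps h\rceil$. The interval $[\tau,\tau']$ has at least $(1-\eps)h\ge(1-3\eps)\rho\,d(R)$ layers.

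\emph{Both sides are well connected across $[\tau,\tau']$.} Let $\mu=\lceil\eps^2d(R)/2\rceil$. We claim that each side $A'$ of $C$ contains either a vertex of $U_\tau\cap K_{\tau'}$, or $\mu$ edge-disjoint paths from $U_\tau$ to $K_{\tau'}$.

Suppose there is no such vertex. Delete from $G[A']$ a minimum cut between $A'\cap U_\tau$ and $A'\cap K_{\tau'}$. Let $L'$ be the set still reachable from $A'\cap U_\tau$, and let $R'=A'\setminus L'$. Let $\tau''$ be the first index with $L'\cap K_{\tau''}=\emptyset$, so $\tau<\tau''\le\tau'$. By~\eqref{eq:cross}, $(A',R',\tau'')$ is a tail. It is not thin, so by~\eqref{eq:tail},
\[
e(R',L')>\eps\,d(R')\ge\eps(\lambda-\tau''+1)/\rho\ge\eps^2h/\rho\ge\eps^2d(R)/2 .
\]
Menger's theorem proves the claim.

For $[j,j']\subseteq[\tau,\tau']$, each such path has a subpath from $X_j$ to $X_{j'}$ that lies in $K_j$ and uses only edges of $E_{j,j'}$. To get it, stop at the first vertex of $K_{j'}$ and go back as far as the path stays in $K_j$. Since $A\cap K_\tau\subseteq R$, each of $R$ and $V\setminus R$ contains either a vertex of $X_j\cap X_{j'}$, or $\mu$ edge-disjoint such subpaths.

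\emph{Choosing the pieces.} Partition $[\tau,\tau']$ greedily into maximal intervals whose slabs contain fewer than $\mu$ edges of $\delta(R)$. For each interval $[j,j']$ but the last, $E_{j,j'+1}$ contains at least $\mu$ such edges, and these sets are disjoint. So there are at most $d(R)/\mu+1\le2/\eps^2+1$ intervals.

Let $D$ be $R$ or $V\setminus R$. Each interval has a piece inside $D$. Otherwise every path of its family that meets $D$ uses an edge of $\delta(R)$, so fewer than $\mu$ of them meet $D$. Replacing those by $\mu$ paths inside $D$ would enlarge the family.

Choose red pieces inside $R$ and blue pieces outside $R$. The minimum cut between them has at most $d(R)$ edges and splits all layers in $[\tau,\tau']$.
\end{proof}

\section{Proofs from Section~\ref{sec:lp}}\label{app:lp}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Let $Q_1,\dots,Q_4$ be the corners, with indices modulo $4$. The sets $D_i=Q_i\cup Q_{i+1}$ are the four sides, alternating between the two cuts, and each comes with its own terminal. Let $R_i$ be the union of the components of $G[Q_i]$ that meet $R$. We write $x(S,T)$ for the weight of the edges between $S$ and $T$.

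Say that $D_i$ \emph{enters} $R_i$ if $G[D_i\setminus R_{i+1}]$ has a path from the terminal of $D_i$ to $R_i$. Define entering $R_{i+1}$ symmetrically. Since the sets are rooted, each $D_i$ enters at least one of the two.

\emph{Case 1: for some $i$, $D_i$ enters $R_i$ and $D_{i+1}$ enters $R_{i+2}$.} Take $S=D_i\setminus R_{i+1}$ and $S'=D_{i+1}\setminus R_{i+1}$. They are rooted, and on $R$ they coincide with $Q_i$ and $Q_{i+2}$. Property 3 follows by adding
\begin{align*}
x(\delta(S))&\le x(\delta(D_i))+x(R_{i+1},Q_i)-x(R_{i+1},Q_{i+2}),\\
x(\delta(S'))&\le x(\delta(D_{i+1}))+x(R_{i+1},Q_{i+2})-x(R_{i+1},Q_i).
\end{align*}

\emph{Case 2: otherwise.} If some $D_i$ enters $R_i$, then $D_{i+1}$ enters only $R_{i+1}$. Going around the cycle, every $D_j$ enters only $R_j$. If no $D_i$ enters $R_i$, we reach the same conclusion by reversing the cyclic order.

Let $S_i$ consist of $R_i$ and all vertices reachable from the terminal of $D_i$ in $G[D_i\setminus(R_i\cup R_{i+1})]$. Then $S_i$ is rooted and coincides with $Q_i$ on $R$. Since $D_i$ does not enter $R_{i+1}$, every edge between $S_i$ and $D_i\setminus S_i$ joins $R_i$ to $Q_{i+1}$. Hence
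\[
x(\delta(S_i))\le x(\delta(D_i))+x(R_i,Q_{i+1})-x(R_{i+1},Q_{i+2}).
\]
The last two terms cancel when we sum over $i$, which gives property 3.

In both cases each new set is obtained from some $D_i$ by removing components of $G[Q_i]$ and $G[Q_{i+1}]$. If all four sides are connected, each such component has a neighbor in $Q_{i-1}$ or $Q_{i+2}$, hence in the connected set $V\setminus D_i$. This gives property 4.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $f_R(\emptyset)=f_R(R)=0$. For other $Y\subseteq R$, let $f_R(Y)$ be the maximum of $k_i-|\delta(S)\setminus J_R|$ over all demands $i$ and all sets $S$ that are rooted for $\{s_i,t_i\}$ and have $S\cap R=Y$. This function is symmetric, so the required inequality is trivial unless all four corners of $Y,Y'$ in $R$ are nonempty.

In that case apply Lemma~\ref{lem:corner} to sets attaining $f_R(Y)$ and $f_R(Y')$, with $x$ the indicator of $E\setminus J_R$. The average of $f_R$ over two opposite corners, or over all four, is at least $\frac12(f_R(Y)+f_R(Y'))$. Either way some opposite pair satisfies the inequality.

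Suppose that $x$ satisfies~\eqref{LP}, and let $i$ and $S$ attain $f_R(Y)$. Some bond $B\subseteq\delta(S)$ separates the two paths that make $S$ rooted. It separates $s_i$ from $t_i$ and splits $R$, so it is not deficient. Hence $x(B)\ge k_i$, whether or not $B$ has an optional edge. Thus $k_i\le x(\delta(Y)\cap J_R)+|\delta(S)\setminus J_R|$, as required.

Conversely, suppose that $x$ violates~\eqref{LP}. Among the violated bond constraints, choose $B$ with the fewest optional edges. Suppose two of these edges lie in different classes. They are then on opposite sides of a deficient bond $B'$, which has no optional edge and satisfies $x(B')<r(B')$. By Lemma~\ref{lem:twoedges}, some bond in $B\cup B'$ that contains just one of the two edges is also violated. This contradicts the choice of $B$.

So all optional edges of $B$ lie in one set $J_R$. A side $S$ of $B$ is rooted for a demand attaining $r(B)$, and therefore $f_R(S\cap R)\ge r(B)-|B\setminus J_R|>x(B\cap J_R)$.
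\end{proof}

\section{Proofs from Section~\ref{sec:oracle}}\label{app:oracle}

\subsection{Expansion}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
All sizes and values here use the multiplicities $z'$. Since $z'\ge z$, with equality on $C$, the bond $C$ still has least value among bonds with a light edge. If all edges of a bond $B$ have multiplicity $M'$, then smoothness gives $a(y)\le a(B)+(1-\eps)z'(B)+M'$ for all $y\in V(B)$. Hence
\begin{equation}\label{eq:lip}
a(B')\le a(B)+(1-\eps)z'(B)+M'\qquad\text{for every bond $B'$ sharing an edge with $B$.}
\end{equation}

Both sides of the claimed inequality are additive over the components of $G[R]$, so assume that $R$ is connected and nonempty. Let $\nu=e(R,A\setminus R)$ and $\beta=e(R,V\setminus A)$. All edges at $R$ have multiplicity $M'$, and $A$ is connected and meets $K$, so $\nu\ge M'$. We may assume $\beta>\nu$, since otherwise $d(R)\le2\nu$.

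For each component $Z$ of $G[A\setminus R]$, the cut $\delta(Z)$ is a bond. The sizes of these bonds add up to $z'(C)-\beta+\nu<z'(C)$. Let $Z_0$ be the component containing an end of the light edge $uv$. Choose $y\in A$ and $y'\notin A$ with labels at most $a(C)$. Then $y\notin Z_0$, as otherwise $\delta(Z_0)$ would have smaller value than $C$.

Let $R^+$ consist of $R$ and those components that have no neighbor outside $A$. Then $B=\delta(R^+)$ is a bond contained in $\delta(R)$. It shares an edge with $\delta(Z)$ for every other component $Z$, including $Z_0$.

If $y\in R^+$, then $a(B)\le a(C)$, and we put $d_1=0$. Otherwise $y$ lies in a component $Z_1\ne Z_0$ outside $R^+$, and we put $d_1=d(Z_1)$. The bond $\delta(Z_1)$ has smaller value than $C$, so it has no light edge and~\eqref{eq:lip} applies to it. In both cases $a(B)\le a(C)+d_1+M'$.

Now apply~\eqref{eq:lip} to $B$. The value of $\delta(Z_0)$ is at most
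\[
a(C)+d_1+d(Z_0)+(1-\eps)d(R)+2M'\ \le\ a(C)+z'(C)+4\nu-\eps\,d(R).
\]
This bond contains $uv$, so its value is at least $a(C)+z'(C)$. Hence $\eps\,d(R)\le4\nu$.
\end{proof}

\subsection{Fractional Sides}

Fix a side $A$ and $\alpha\ge1$ of its correct pins, which we call the \emph{anchors}. A \emph{fractional side} consists of numbers $p_x\in[0,1]$ for the vertices and $0\le q_e\le\min\{p_x,p_y\}$ for the edges $e=xy$, with $p=1$ on the anchors. The arc $(x,y)$ of the edge $e$ gets the weight $o_{xy}=p_x-q_e$. Let $\beta(S)$ be the total weight of the arcs with tail in $S$. We require
\begin{equation}\label{eq:frac}
\beta(S)+\alpha\ \le\ \kappa'\,q(\delta(S))\qquad\text{for all $S\subseteq V\setminus K_k$ containing the anchors.}
\end{equation}
These constraints can be separated by a minimum cut computation.

The side $A$ gives a fractional side: let $p$ be its indicator and $q_{xy}=p_xp_y$. Then $o$ is the indicator of the arcs leaving $A$. To check~\eqref{eq:frac}, let $R=S\cap A$. We have $\beta(S)\le d(R)$, $\alpha\le\spl(R)\le2d(R)$ and $q(\delta(S))=e(R,A\setminus R)$, so~\eqref{eq:expand} suffices.

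\begin{lemma}\label{lem:minimax}
Let $\mathcal P$ be a nonempty rational polytope with a separation oracle. Suppose that each of a set of \emph{moves} has an affine \emph{score}, and that all constraints and scores have polynomial bit length. Suppose that for any point of $\mathcal P$ we can find in polynomial time a move with positive score. Then in polynomial time we can compute a distribution on moves whose expected score is positive at every point of $\mathcal P$.
\end{lemma}
\begin{proof}
The set of points of $\mathcal P$ at which all scores are nonpositive is empty, and we have a separation oracle for it. The ellipsoid method~\cite{GLS88} returns polynomially many of its inequalities that are already infeasible. By Farkas' lemma, some convex combination of the scores among them is positive on $\mathcal P$. A linear program finds it.
\end{proof}

\subsection{Advancing}

\begin{proof}[Proof of Lemma~\ref{lem:advance}]
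The anchors are the $\alpha$ given pins. Let
\[
T=\kappa'(7l+2),\qquad \pi=3^{-T},\qquad \gamma=\pi/4,\qquad \omega'=\min\{\omega,k\}.
\]
For $S\subseteq V\setminus K_\tau$, fix a maximum family of edge-disjoint paths from $S$ to $K_{\omega'}$. Let $\lambda(S)$ be its size, and let $\mu_S$ be the multiset of its starting vertices. There are three kinds of moves.
\begin{enumerate}
\item A path $P$, starting at a vertex $y$, that meets at least $|I|/(11T)$ layers of $I$. Its score is $p_y-o(P)-\gamma$.
\item A set $S\subseteq V\setminus K_\tau$, with score $\beta(S)-2\omega-\gamma\lambda(S)$.
\item A set $S\subseteq V\setminus K_\tau$, with score $\sum_{y\in\mu_S}p_y-2\omega-\gamma\lambda(S)$.
\end{enumerate}

\emph{Every fractional side has a move with positive score.} Give the arc $(x,y)$ of the edge $e$ length $\ln(p_x/q_e)$, or $\infty$ if $q_e=0$. Let $S_t$ be the set of vertices within distance $t$ from the anchors. Since $p_y\ge q_e$, we have $p\ge e^{-t}$ on $S_t$. Let $t^*=\ln(1/\pi)$ and $S=S_{t^*}$. This set can be computed exactly by multiplying the ratios along paths.

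Suppose first that $S$ meets $K_\tau$. Take a path of length at most $t^*$ from an anchor to $K_\tau$. By~\eqref{eq:cross} it meets all layers in $I$. It starts where $p=1$, so by telescoping its reverse also has length at most $t^*$. By greedily deleting edges, we can cut it into at most $2t^*/\ln(5/4)+1\le11T$ subpaths, each of length at most $\ln(5/4)$ in both directions. One subpath $P$ meets at least $|I|/(11T)$ layers of $I$. Let $y$ be its first vertex. Then $p\le\frac54p_y$ on $P$. The weight of an arc is at most its length times the $p$-value of its tail, so $o(P)\le\frac54\ln(\frac54)\,p_y<p_y/2$. The score of $P$ is at least $\pi/2-\gamma>0$. We find such a move by trying all subpaths.

Now suppose that $S$ avoids $K_\tau$. Consider an edge $e$ whose end nearer to the anchors is $x$. It lies in $\delta(S_t)$ for an interval of radii of length at most $\ln(p_x/q_e)$, and $q_e\ln(p_x/q_e)\le p_x-q_e$. Together with~\eqref{eq:frac}, this gives
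\[
\beta(S_t)\ \ge\ \int_0^tq(\delta(S_{t'}))\,dt'\ \ge\ \frac1{\kappa'}\int_0^t\bigl(\beta(S_{t'})+\alpha\bigr)\,dt'\qquad(t\le t^*).
\]
By Gr\"onwall's inequality, $\beta(S)+\alpha\ge\alpha e^{t^*/\kappa'}\ge\alpha e^{7l+2}$. Hence $\beta(S)\ge4\cdot2^{7l}\alpha\ge4\omega$. If $\lambda(S)\le4\omega/\pi$, the move $S$ of the second kind has score at least $\omega$. Otherwise the move $S$ of the third kind has score at least $\frac34\pi\lambda(S)-2\omega>0$.

\emph{The three procedures.} Apply Lemma~\ref{lem:minimax}, and condition the resulting distribution on each kind of move. At the fractional side given by $A$, at least one kind has positive conditional expected score. We show that the procedure for such a kind works.

For the first kind, sample a path. At $A$, the quantity $p_y-o(P)$ is at most the indicator of $P\subseteq A$. So the path lies in $A$ with probability at least $\gamma$. Also $11T\le100\kappa'l$.

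For the other two kinds, suppose that we are later given correct pins and their flow, with $\tau\le\sigma\le\omega$, and hence $\sigma\le\omega'$. For each $S$ we construct a list of at most $\lambda(S)$ paths between $S$ and $K_{\omega'}$. By~\eqref{eq:cross}, each of them meets the layers $\tau,\dots,\sigma$.

\begin{itemize}
\item \emph{Second kind.} Consider the $k+1-\omega'$ flow paths that start at pins of layers above $\omega'$. For each one that meets $S$, list its part up to the first vertex of $S$. There are at most $\lambda(S)$ of these. Each flow path crosses $C$ an odd number of times. If $g$ of the $k+1-\omega'$ paths cross exactly once, then $g+3(k+1-\omega'-g)\le k$, so $k-g\le2\omega$. There are $\beta(S)$ edges of $C$ whose end in $A$ lies in $S$. Thus at least $\beta(S)-2\omega$ listed paths lie in $A$.

\item \emph{Third kind.} Any $R\subseteq V\setminus K_{\omega'}$ contains at most $d(R)$ elements of $\mu_S$. The net flow out of $R$ is at most $\omega$, since $R$ contains only pins of layers below $\omega'$. By the max-flow min-cut theorem, all but $\omega$ elements of $\mu_S$ can be routed to $K_{\omega'}$ in the residual network. List these paths. By~\eqref{eq:residual}, at most $\omega$ of them leave $A$. So at least $\sum_{y\in\mu_S}p_y-2\omega$ of them lie in $A$.
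\end{itemize}

In both cases, reweight the distribution of $S$ in proportion to $\lambda(S)$ and sample $S$. Pick a uniform index in $\{1,\dots,\lambda(S)\}$, and return the listed path with that index, if there is one. The success probability is the expected number of listed paths inside $A$ divided by $\mathbb E[\lambda(S)]$, where both expectations are taken before reweighting. A positive expected score makes this at least $\gamma$.
\end{proof}

\subsection{Closing}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
The anchors are all $A$-pins of layers below $\sigma$, so $\alpha\ge\sigma-\Delta\ge\sigma/2$. We add to the definition of a fractional side the constraint that the residual arcs have total $o$-weight at most $\Delta$. By~\eqref{eq:residual}, $A$ satisfies it.

Let $\theta=1/(8\kappa')$. A move consists of a vertex $z$, a residual path $P_1$ from $z$ to an anchor, and a residual path $P_2$ from $z$ to $K_\sigma$. Its score is $p_z-o(P_1)-o(P_2)-\theta/4$. The best move can be found by shortest paths. We show that its score is always positive. Lemma~\ref{lem:minimax} then gives a distribution under which $P_1\cup P_2\subseteq A$ with probability at least $\theta/4$.

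Suppose that some fractional side has no move with positive score. Let $h(z)$ be the least $o$-weight of a residual path from $z$ to an anchor. For $t\in[0,\theta/4]$, let
\[
S=\{z:\ h(z)\le t\ \text{ and }\ p_z\ge\theta+t\}.
\]
This set contains the anchors. Every residual path from $S$ to $K_\sigma$ has weight at least $\theta/2$. In particular $S$ avoids $K_\sigma$, and so~\eqref{eq:frac} gives $q(\delta(S))\ge\sigma/(2\kappa')$. We choose $t$ so as to contradict this.

Call an edge \emph{exceptional} if it has a residual arc $(y,x)$ with $h(x)\le t<h(y)$, or with $p_x<\theta+t\le p_y$. For a residual arc $(y,x)$ we have $h(y)\le h(x)+o_{yx}$ and $p_y\le p_x+o_{yx}$. So for uniform $t$, the expected number of exceptional edges is at most $8\Delta/\theta$. Fix $t$ with at most this many.

An unused edge that is not exceptional is not in $\delta(S)$, since both of its arcs are residual. Now break the flow paths into \emph{segments} by deleting the exceptional edges. Going forward along a segment, the condition $h\le t$ persists once it holds, and so does the condition $p<\theta+t$. Hence a segment meets $S$ in a single subpath, and has at most two edges in $\delta(S)$. There are three types of segments.
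\begin{itemize}
\item At most $8\Delta/\theta$ segments begin after an exceptional edge.
\item A segment that begins at a pin of a layer above $\sigma$ starts in $K_\sigma$. If it meets $S$, its reverse contains a residual path of weight at least $\theta/2$. At most $2\Delta/\theta$ segments can do this.
\item Fewer than $\sigma$ segments begin at pins of layers below $\sigma$. Each starts in $S$ and leaves it at most once, toward a vertex with $p<\theta+t$. That edge has $q_e\le2\theta$.
\end{itemize}
Counting the exceptional edges too, and using $\Delta\le8\eta\sigma$, we get
\[
q(\delta(S))\ \le\ \frac{28\Delta}{\theta}+2\theta\sigma\ \le\ 1792\,\kappa'\eta\sigma+\frac{\sigma}{4\kappa'}\ <\ \frac{\sigma}{2\kappa'} .
\]
This is the desired contradiction.
\end{proof}

\end{document}
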